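\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\renewcommand{\d}{{\rm d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\Ec}{\mathbb{E}^{\mu,F}_{x|t}}
\newcommand{\Pc}{\mathbb{P}^{\mu,F}_{x|t}}

\begin{document}

\title{A short proof of the quasi-ergodic theorem for Feynman--Kac semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a symmetric Markov process conditioned to survive and reweighted by a non-local Feynman--Kac functional whose semigroup is intrinsically ultracontractive. In this setting, Kim, Tagawa and Velleret proved a quasi-ergodic theorem and a conditional weak law of large numbers for additive functionals with jumps. We give a short proof of both. It rests on one inequality: once a time interval of fixed length is removed at each end, the conditioned law of the path is at most a constant times the law of the stationary ground state process. The ordinary ergodic theorem then gives convergence in conditional mean, and no second moment assumption is needed. As an application, we recover their large deviation theorem.
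\end{abstract}

\section{Introduction}\label{sec:intro}

Let $X=(X_t,\bP_x)$ be a Markov process with state space $E$ and lifetime $\zeta$, symmetric with respect to a measure $\m$. A quasi-ergodic theorem describes the time averages along those paths that have not yet been killed. In its basic form, it provides a probability measure $\eta$ such that
\begin{equation*}
\lim_{t\to\infty}\bE_x\left[\frac1t\int_0^tV(X_s)\,\d s~\Big|~t<\zeta\right]=\int_EV\,\d\eta .
\end{equation*}
Breyer and Roberts \cite{BR} proved such a result for positive $\lambda$-recurrent processes. Other sufficient conditions, and conditional weak laws of large numbers, were given by Zhang, Li and Song \cite{ZLS} and by He, Yang and Zhu \cite{HYZ}. Champagnat and Villemonais \cite{CV} obtained the rate $1/t$ for bounded $V$, assuming uniform exponential convergence to a quasi-stationary distribution.

Kim, Tagawa and Velleret \cite{KTV} extended the theory in two directions. First, survival is combined with a Feynman--Kac weight built from a signed measure $\mu$ and a jump function $F$:
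\begin{equation}\label{cond}
\Ec[Z]:=\frac{\bE_x[Z\,W_t]}{\bE_x[W_t]},\qquad
W_t:=\exp\Big(-A^\mu_t-\sum_{0<s\le t}F(X_{s-},X_s)\Big){\bf 1}_{\{t<\zeta\}},
\end{equation}
where $A^\mu$ is the continuous additive functional associated with $\mu$. Second, the observable may be unbounded and may depend on the jumps:
\begin{equation}\label{AF}
A_t=A_t^{V,G}:=\int_0^tV(X_s)\,\d s+\sum_{0<s\le t}G(X_{s-},X_s).
\end{equation}
Assume that the Feynman--Kac semigroup is intrinsically ultracontractive, with ground state $\phi$, and define $\eta$ and $\cJ$ by \eqref{etaJ} below. Their main theorem \cite[Theorem 3.5]{KTV} states that
\begin{equation}\label{QET}
\lim_{t\to\infty}\Ec\left[\frac{A_t}{t}\right]=a,\qquad a:=\int_EV\,\d\eta+\iint_{E\times E}G\,\d\cJ,
\end{equation}
for $V\in L^1(\eta)$ and $G\in L^1(\cJ)$, provided that $\Ec[|A_\varepsilon|]$ and $\Ec[|A_t-A_{t-\varepsilon}|]$ remain bounded for some $\varepsilon>0$. Under further assumptions, some of them on $G^2$, they also prove the corresponding weak law \cite[Theorem 3.11]{KTV}. Their method is to write the moments of $A_t$ as time integrals of the semigroup, and to find the limits of the integrands by truncation and Fukushima's ergodic theorem. The second moments require, in addition, separate estimates on six boundary regions.

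The purpose of this paper is to replace that analysis by a comparison of measures on path space. Let $\bP^\phi_\eta$ be the law of the stationary ground state process and let $\vartheta_s$ be the time shift. We show that
\begin{equation}\label{key}
\Ec[Z\circ\vartheta_\varepsilon]\le {\rm const}\cdot\bE^\phi_\eta[Z]
\end{equation}
for every nonnegative functional $Z$ of the path on $[0,t-2\varepsilon]$, with a constant that depends neither on $x$ nor on $t$. An upper bound with an unspecified constant suffices, because we apply it to the error $Z=|A_{t-2\varepsilon}/t-a|$, whose stationary mean tends to zero by the ergodic theorem. Under the hypotheses of \cite[Theorem 3.5]{KTV}, this gives
\begin{equation}\label{L1}
\lim_{t\to\infty}\Ec\left[\left|\frac{A_t}{t}-a\right|\right]=0,
\end{equation}
which implies both \eqref{QET} and the weak law. We never need the limit of the normalizing constant in \eqref{cond}, or of any conditioned marginal.

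The ingredients are classical. The ground state transform is a standard tool in this subject and is central to \cite{KTV}. Reading intrinsic ultracontractivity as a bound on the transformed kernel goes back to Davies and Simon \cite{DS}. The closest earlier argument known to us is that of \cite[Theorem 2.1]{CV}, where the conditioned law is compared with the law of the transformed process in total variation, which suits bounded observables; see also \cite{Oc} for a central limit theorem in this spirit. Conditional laws of large numbers have been derived from spectral gaps in \cite{GNW} and, for open dynamical systems, in \cite{AFGNV}. Our contribution is the observation that the one-sided bound \eqref{key} reduces the results of \cite{KTV} to the ordinary ergodic theorem.

Section \ref{sec:prelim} fixes the setting and lists the known facts that we use. The quasi-ergodic theorem (Theorem \ref{main}) and the weak law (Theorem \ref{WLLN}) are proved in Section \ref{sec:QE}. Section \ref{sec:LDP} treats large deviations, and Section \ref{sec:ex} contains two examples.

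\section{Preliminaries}\label{sec:prelim}

The setting is that of \cite{KTV}, within the framework of \cite{FOT}. Thus $E$ is a locally compact separable metric space, $\m$ is a Radon measure of full support, and $X$ is an $\m$-symmetric strong Markov process with c\`adl\`ag paths. We realize $X$ on the canonical path space, with natural filtration $\{\cF_t\}$ and shifts $\{\vartheta_t\}$. All functions are Borel and vanish at the cemetery point, and jump functions such as $F$ and $G$ also vanish on the diagonal. The first two assumptions concern $X$ alone.
\begin{enumerate}
\item[{\bf (A1)}] $X$ has a L\'evy system of the form $(N(y,\d z),t)$.
\item[{\bf (A2)}] $X$ is explosive, irreducible and strong Feller. It is also tight: its $1$-resolvent satisfies $\inf_K\sup_xR_1{\bf 1}_{K^c}(x)=0$, where $K$ ranges over compact sets.
\end{enumerate}
Write $N[Hf](y):=\int_EH(y,z)f(z)N(y,\d z)$. By {\bf (A1)}, for every predictable $U\ge0$ and every jointly measurable family of jump functions $H_s\ge0$,
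\begin{equation}\label{Levy}
\bE_x\Big[\sum_{0<s\le t}U_sH_s(X_{s-},X_s)\Big]=\bE_x\Big[\int_0^tU_s\,N[H_s](X_s)\,\d s\Big]
\end{equation}
(see \cite[\S73]{Sharpe}).

A signed smooth measure $\nu$ in the strict sense is of Kato class if $\sup_x\bE_x[A^{|\nu|}_t]\to0$ as $t\to0$, and of Dynkin class if $\sup_x\bE_x[A^{|\nu|}_1]<\infty$. Throughout, $F$ is bounded and symmetric, and $\mu$ and $N[|F|]\m$ are of Kato class. Put $B_t:=A_t^{|\mu|}+\sum_{0<s\le t}|F|(X_{s-},X_s)$. Khas'minskii's lemma, in its version for functionals with jumps (see \cite{CS}), gives
\begin{equation}\label{Khas}
\sup_{x\in E}\bE_x\big[e^{qB_t}\big]<\infty\qquad\text{for all }q,t>0.
\end{equation}

The Feynman--Kac semigroup $p^{\mu,F}_tf(x):=\bE_x[W_tf(X_t)]$ is $\m$-symmetric and has a kernel $p_t^{\mu,F}(x,y)$. Under {\bf (A2)}, the top $e^{-\lambda_0t}$ of its spectrum on $L^2(E;\m)$ is a simple eigenvalue, with an eigenfunction $\phi>0$ normalized by $\int_E\phi^2\,\d\m=1$ (\cite[Corollary 1.1]{KKT}). The last assumption is intrinsic ultracontractivity.
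\begin{enumerate}
\item[{\bf (A3)}] For each $t>0$, there is $c_t<\infty$ such that $p^{\mu,F}_t(x,y)\le c_t\phi(x)\phi(y)$ for all $x,y\in E$.
\end{enumerate}
We use the same standard consequences of {\bf (A3)} as \cite{KTV} does (see \cite{DS} and the proof of \cite[Theorem 5.3]{TT}). Namely, $\phi$ has a strictly positive continuous version such that
\begin{equation*}
p^{\mu,F}_t\phi=e^{-\lambda_0t}\phi\ \text{ on }E,\qquad
\|\phi\|_\infty<\infty,\qquad \|\phi\|_1:=\int_E\phi\,\d\m<\infty .
\end{equation*}
Define
\begin{equation}\label{etaJ}
\eta(\d y):=\phi(y)^2\m(\d y),\qquad
\cJ(\d y\,\d z):=\phi(y)\phi(z)e^{-F(y,z)}N(y,\d z)\m(\d y).
\end{equation}

The ground state process $(X_t,\bP^\phi_x)$ is given by
\begin{equation}\label{Doob}
\bE^\phi_x[Z]=\frac{e^{\lambda_0t}}{\phi(x)}\,\bE_x\big[Z\,W_t\,\phi(X_t)\big],\qquad Z\ge0\ \ \cF_t\text{-measurable}.
\end{equation}
It is a conservative $\eta$-symmetric Markov process (\cite[\S62]{Sharpe}, \cite[Section 6.3]{FOT}), and we denote its semigroup by $p^\phi_t$. In particular, $\eta$ is invariant and $\bP^\phi_\eta:=\int_E\bP^\phi_y\,\eta(\d y)$ is stationary. With $b_s:=e^{\lambda_0s}c_s$, assumption {\bf (A3)} reads $p^\phi_s(x,\cdot)\le b_s\eta$. By the invariance of $\eta$,
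\begin{equation}\label{UC}
p^\phi_tf(x)\le b_s\int_Ef\,\d\eta\qquad\text{for all }f\ge0,\ x\in E\text{ and }t\ge s>0.
\end{equation}

The only limit theorem that we need is Birkhoff's (\cite[Theorem 10.6]{Kallenberg}).

\begin{thm}\label{Birkhoff}
Let $T$ be a measure preserving map of a probability space, all of whose invariant events have probability $0$ or $1$. If $Y$ is integrable, then $n^{-1}\sum_{k=0}^{n-1}Y\circ T^k$ converges to the mean of $Y$, almost surely and in $L^1$.
\end{thm}

\section{Quasi-ergodic theorems under Feynman--Kac weights}\label{sec:QE}

In this section, {\bf (A1)}--{\bf (A3)} are in force. Let $A_t$ and $a$ be as in \eqref{AF} and \eqref{QET}, and put $\bar A_t:=A_t^{|V|,|G|}$. An increment of $A$ is well defined when the same increment of $\bar A$ is finite; otherwise we take its absolute value to be $+\infty$. The basic integrability condition is
\begin{equation}\label{int}
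V\in L^1(E;\eta),\qquad G\in L^1(E\times E;\cJ).
\end{equation}
In the notation of \cite{KTV}, its second half is $N^{\phi_0}[|G|]\in L^1(E;\phi_0^2\m)$.

\subsection{The stationary ground state process}

We begin with the mean of $A_t$. Let $V,G,f\ge0$ and $f_u:=p_u^{\mu,F}f$. Then
\begin{equation}\label{mean}
\bE_x\big[A_tW_tf(X_t)\big]=\int_0^tp^{\mu,F}_s\Big(Vf_{t-s}+N\big[Ge^{-F}f_{t-s}\big]\Big)(x)\,\d s .
\end{equation}
This is the usual first moment formula (compare \cite[Lemma 3.1]{KTV}), and we recall why it holds. The term with $V$ comes from the Markov property at time $s$. For the term with $G$, exhaust the jump times by stopping times with disjoint graphs and use the strong Markov property at each of them. This gives $\bE_x[\sum_{0<s\le t}W_{s-}(Ge^{-F})(X_{s-},X_s)f_{t-s}(X_s)]$, to which \eqref{Levy} applies.

\begin{lem}\label{stat}
If $V,G\ge0$, or if \eqref{int} holds, then $\bE^\phi_\eta[A_t]=ta$. Under \eqref{int}, $A_t/t\to a$ as $t\to\infty$, both $\bP^\phi_\eta$-a.s.\ and in $L^1(\bP^\phi_\eta)$.
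\end{lem}

\begin{proof}
By linearity, we may assume that $V,G\ge0$. Take $f=\phi$ in \eqref{mean} and integrate against $e^{\lambda_0t}\phi\,\m$. Since $p^{\mu,F}_s$ is symmetric and $p_s^{\mu,F}\phi=e^{-\lambda_0s}\phi$, we get $\bE^\phi_\eta[A_t]=ta$.

Next, let $\Lambda$ be a $\vartheta_1$-invariant event and $h(y):=\bP^\phi_y(\Lambda)$. Then $p^\phi_1h=h$, that is, $p_1^{\mu,F}(h\phi)=e^{-\lambda_0}h\phi$. This eigenvalue is simple, so $h$ is $\eta$-a.e.\ constant. As $h(X_n)=\bP^\phi_\eta(\Lambda\mid\cF_n)\to{\bf 1}_\Lambda$ a.s., we have $\bP^\phi_\eta(\Lambda)\in\{0,1\}$. Theorem \ref{Birkhoff}, with $T=\vartheta_1$ and $Y=A_1$, now gives the convergence along the integers. It extends to real $t$ because $A_t$ is nondecreasing.
\end{proof}

\subsection{Comparison of path measures}

By \eqref{cond} and \eqref{Doob}, every $\cF_t$-measurable $Z\ge0$ satisfies
\begin{equation}\label{ratio}
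\Ec[Z]=\frac{\bE^\phi_x[Z/\phi(X_t)]}{\bE^\phi_x[1/\phi(X_t)]}\le\|\phi\|_\infty\,\bE^\phi_x\left[\frac{Z}{\phi(X_t)}\right].
\end{equation}

\begin{lem}\label{comp}
Let $\varepsilon>0$, $t\ge2\varepsilon$, $x\in E$ and $K_\varepsilon:=b_\varepsilon\|\phi\|_1\|\phi\|_\infty$.
\begin{enumerate}
\item[{\rm (1)}] If $Z\ge0$ is $\cF_{t-\varepsilon}$-measurable, then $\Ec[Z]\le K_\varepsilon\,\bE^\phi_x[Z]$.
\item[{\rm (2)}] If $Z\ge0$ is $\cF_{t-2\varepsilon}$-measurable, then $\Ec[Z\circ\vartheta_\varepsilon]\le b_\varepsilon K_\varepsilon\,\bE^\phi_\eta[Z]$.
\end{enumerate}
\end{lem}

\begin{proof}
(1): In \eqref{ratio}, condition on $\cF_{t-\varepsilon}$. This replaces $1/\phi(X_t)$ by $p^\phi_\varepsilon(1/\phi)(X_{t-\varepsilon})$, which is at most $b_\varepsilon\|\phi\|_1$ by \eqref{UC}.

(2): Apply (1) to $Z\circ\vartheta_\varepsilon$. By the Markov property and \eqref{UC},
\begin{equation*}
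\bE^\phi_x[Z\circ\vartheta_\varepsilon]=\int_Ep^\phi_\varepsilon(x,\d y)\,\bE^\phi_y[Z]\le b_\varepsilon\,\bE^\phi_\eta[Z].\qedhere
\end{equation*}
\end{proof}

\subsection{The quasi-ergodic theorem}

\begin{thm}\label{main}
Assume \eqref{int} and let $x\in E$. Suppose that, for some $\varepsilon>0$,
\begin{equation}\label{ends}
\Ec\big[|A_\varepsilon|+|A_t-A_{t-\varepsilon}|\big]=o(t)\qquad\text{as }t\to\infty .
\end{equation}
Then \eqref{L1} holds. In particular,
\begin{equation*}
\lim_{t\to\infty}\Ec\left[\frac1tA_t^{V,G}\right]=\int_EV\phi^2\,\d\m+\iint_{E\times E}G(y,z)\,\cJ(\d y\,\d z).
\end{equation*}
\end{thm}

\begin{proof}
Write $A_t=A_\varepsilon+A_{t-2\varepsilon}\circ\vartheta_\varepsilon+(A_t-A_{t-\varepsilon})$. By Lemma \ref{comp}(2),
\begin{equation*}
\Ec\left[\left|\frac{A_t}{t}-a\right|\right]\le\frac1t\,\Ec\big[|A_\varepsilon|+|A_t-A_{t-\varepsilon}|\big]
+b_\varepsilon K_\varepsilon\,\bE^\phi_\eta\left[\left|\frac{A_{t-2\varepsilon}}{t}-a\right|\right].
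\end{equation*}
The first term tends to $0$ by \eqref{ends}, and the second by Lemma \ref{stat}.
\end{proof}

In \cite[Theorem 3.5]{KTV}, the left-hand side of \eqref{ends} is assumed to be bounded for large $t$. That theorem is therefore proved in full. We next give a criterion that involves only the original process.

\begin{cor}\label{Dynkin}
Let $k:=|V|+N[|G|]$ and suppose that $k\m$ is of Dynkin class. Then \eqref{int} holds, and \eqref{L1} holds for every $x\in E$.
\end{cor}

\begin{proof}
Let $D:=\sup_y\bE_y[\int_0^1k(X_s)\,\d s]$ and $M:=\sup_y\bE_y[e^{2B_1}]$, which is finite by \eqref{Khas}. The Markov property gives $\bE_y[(\int_0^1k(X_s)\,\d s)^2]\le2D^2$. For $s\le1$, we have $W_s\le e^{B_1}$ and $p_s^{\mu,F}1\le M$. Hence, by \eqref{mean} with $f=1$ and the Cauchy--Schwarz inequality,
\begin{equation*}
\bE_y[\bar A_1W_1]\le Me^{\|F\|_\infty}\,\bE_y\Big[e^{B_1}\int_0^1k(X_s)\,\d s\Big]\le\sqrt2\,M^{3/2}e^{\|F\|_\infty}D .
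\end{equation*}
By \eqref{Doob}, the function $g(y):=\bE^\phi_y[\bar A_1/\phi(X_1)]$ is thus at most a constant times $1/\phi(y)$. So $g$ is finite and $\eta$-integrable. Since $\bE^\phi_y[\bar A_1]\le\|\phi\|_\infty g(y)$, Lemma \ref{stat} yields \eqref{int}. For $t\ge2$, Lemma \ref{comp}(1), \eqref{ratio} and \eqref{UC} give
\begin{align*}
\Ec[\bar A_1]&\le K_1\|\phi\|_\infty\,g(x),\\
\Ec[\bar A_1\circ\vartheta_{t-1}]&\le\|\phi\|_\infty\,p^\phi_{t-1}g(x)\le b_1\|\phi\|_\infty\int_Eg\,\d\eta .
\end{align*}
Thus \eqref{ends} holds with $\varepsilon=1$, and Theorem \ref{main} applies.
\end{proof}

\begin{rem}
Corollary \ref{Dynkin} contains \cite[Corollary 3.8]{KTV} and, by Markov's inequality, the weak law \cite[Theorem 3.11]{KTV}. The assumptions made there on $G^2$, on the transpose of $G$ and on integrability with respect to $\m$ are not needed. The second moment limits \cite[Lemmas 3.9 and 3.10]{KTV}, which are steps toward the weak law in that paper, are neither used nor reproved here.
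\end{rem}

\subsection{The conditional weak law of large numbers}

For convergence in probability, condition \eqref{ends} can be dropped. It is enough that the functional be well defined from the starting point.

\begin{thm}\label{WLLN}
Assume \eqref{int}, and let $x\in E$ be such that $\bar A_1<\infty$ holds $\bP_x$-a.s.\ on $\{1<\zeta\}$. Then, for every $\delta>0$,
\begin{equation*}
\lim_{t\to\infty}\Pc\Big(\sup_{0\le s\le t}|A_s-sa|\ge\delta t\Big)=0 .
\end{equation*}
\end{thm}

\begin{proof}
Let $\Lambda_t$ be the event in question. Under $\bP^\phi_x$, the variable $\bar A_1$ is a.s.\ finite by \eqref{Doob}, and the law of the path shifted by $\vartheta_1$ is at most $b_1\bP^\phi_\eta$ by \eqref{UC}. By Lemma \ref{stat}, $A$ is therefore locally bounded and $A_s/s\to a$, $\bP^\phi_x$-a.s. Hence $\bP^\phi_x(\Lambda_t)\to0$. For $t\ge1$ and $R>0$, \eqref{ratio} and \eqref{UC} give
\begin{equation*}
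\Pc(\Lambda_t)\le\|\phi\|_\infty\Big(R\,\bP^\phi_x(\Lambda_t)+b_1\int_{\{\phi<1/R\}}\phi\,\d\m\Big).
\end{equation*}
Let $t\to\infty$ and then $R\to\infty$.
\end{proof}

\section{Application to large deviations}\label{sec:LDP}

For completeness, we also derive \cite[Theorem 4.2]{KTV}. As in that paper, we combine analytic perturbation theory with Cram\'er's change of measure (see \cite{DZ}); the method of this section is not new.

Let $V\m$ be of Kato class and take $G=F$, so that $A_t=A_t^{V,F}$. Assume {\bf (A1)}, {\bf (A2)} and the following.
\begin{enumerate}
\item[{\bf (A3)$_\theta$}] For every $\theta<0$, assumption {\bf (A3)} holds for the pair $(\theta V\m,\theta F)$.
\end{enumerate}
We mark the objects attached to this pair with $\theta$, and set
\begin{equation*}
C(\theta):=-\lambda_0(\theta),\qquad\Psi(\theta):=\int_EV\,\d\eta_\theta+\iint_{E\times E}F\,\d\cJ_\theta .
\end{equation*}
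The Kato class is contained in the Dynkin class, so Corollary \ref{Dynkin} applies to each pair. In particular, $\Psi$ is finite. Put $Z_t(\theta):=\bE_x[e^{-\theta A_t};\,t<\zeta]$. By \eqref{Doob},
\begin{equation*}
Z_t(\theta)=e^{tC(\theta)}\phi_\theta(x)\,p^{\phi_\theta}_t(1/\phi_\theta)(x).
\end{equation*}
For $t\ge1$, the last factor is at least $1/\|\phi_\theta\|_\infty$, and it is bounded above by \eqref{UC}. Hence
\begin{equation}\label{logZ}
\lim_{t\to\infty}\frac1t\log Z_t(\theta)=C(\theta).
\end{equation}

\begin{lem}\label{diff}
The function $C$ is convex and real analytic on $(-\infty,0)$, and $C'=-\Psi$.
\end{lem}

\begin{proof}
Convexity follows from \eqref{logZ} and H\"older's inequality. For $z\in\mathbb C$, let $T_zf(y):=\bE_y[e^{-zA_1}f(X_1)]$. By the Cauchy--Schwarz inequality and the symmetry of $X$, the coefficient of $z^n$ in $T_z$ has operator norm on $L^2(E;\m)$ at most
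\begin{equation*}
\frac1{n!}\sup_y\bE_y\big[\bar A_1^{2n}\big]^{1/2}\le R^{-n}\sup_y\bE_y\big[e^{2R\bar A_1}\big]^{1/2}\qquad\text{for every }R>0.
\end{equation*}
So $z\mapsto T_z$ is entire, by \eqref{Khas}. For $\theta<0$, the operator $T_\theta$ is self-adjoint, and it is Hilbert--Schmidt by {\bf (A3)$_\theta$}. Thus $\|T_\theta\|=e^{C(\theta)}$ is an isolated simple eigenvalue, and it is continuous in $\theta$.

By the Kato--Rellich theorem \cite[Theorem XII.8]{RS}, an isolated simple eigenvalue of an analytic family continues analytically, together with its eigenvector, and remains the only point of the spectrum nearby. Hence $C$ is analytic. Differentiating the eigenvalue equation and using \eqref{Doob} and Lemma \ref{stat}, we obtain
\begin{equation*}
C'(\theta)e^{C(\theta)}=\int_E\phi_\theta\,T_\theta'\phi_\theta\,\d\m=-e^{C(\theta)}\,\bE^{\phi_\theta}_{\eta_\theta}[A_1]=-e^{C(\theta)}\Psi(\theta).\qedhere
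\end{equation*}
\end{proof}

\begin{thm}\label{LDP}
Let $\gamma$ be an interior point of $\Psi((-\infty,0))$. There is a unique $\theta_\gamma<0$ with $\Psi(\theta_\gamma)=\gamma$, and for every $x\in E$,
\begin{equation*}
\lim_{t\to\infty}\frac1t\log\bP_x\big(A_t^{V,F}\ge\gamma t,\ t<\zeta\big)=C(\theta_\gamma)-\theta_\gamma C'(\theta_\gamma).
\end{equation*}
\end{thm}

\begin{proof}
The function $\Psi$ is analytic, nonincreasing and nonconstant, hence strictly decreasing. This determines $\theta_\gamma$, and the claimed limit equals $C(\theta_\gamma)+\gamma\theta_\gamma$. The upper bound follows from \eqref{logZ} and
\begin{equation*}
\bP_x(A_t\ge\gamma t,\ t<\zeta)\le e^{\theta_\gamma\gamma t}Z_t(\theta_\gamma).
\end{equation*}
For the lower bound, take $\theta<\theta_\gamma$ and put $\delta:=\Psi(\theta)-\gamma>0$. On the event $\Gamma_t:=\{|A_t/t-\Psi(\theta)|<\delta\}$, we have $\gamma t<A_t<(\gamma+2\delta)t$. Therefore
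\begin{equation*}
\bP_x(A_t\ge\gamma t,\ t<\zeta)\ge e^{\theta(\gamma+2\delta)t}\,Z_t(\theta)\,\bP^{\theta V\m,\theta F}_{x|t}(\Gamma_t).
\end{equation*}
The last factor tends to $1$ by Corollary \ref{Dynkin}. So the lower limit is at least $C(\theta)+\theta(\gamma+2\delta)$, and we let $\theta\uparrow\theta_\gamma$.
\end{proof}

\section{Examples}\label{sec:ex}

In both examples, $E$ is the open unit ball of $\R^d$, $\m$ is the Lebesgue measure, $\mu=0$ and $F=0$. The process is killed on leaving $E$. Assumptions {\bf (A1)} and {\bf (A2)} are standard for these processes, and {\bf (A3)} is proved in \cite{DS} and \cite{Kul}, respectively.

\begin{exam}
Let $X$ be Brownian motion with $d=3$, and take $V(y)=|y|^{-2}$ for $y\ne0$ and $G=0$. Then \eqref{int} holds. From $x\ne0$, the path stays away from the origin on bounded time intervals, so Theorem \ref{WLLN} applies.

From $x=0$, we have $A_t=\infty$ a.s.\ for every $t>0$. Indeed, for the unkilled motion, the integrals of $V(X_s)$ over the intervals $[2^{-n-1},2^{-n}]$ are positive and, by scaling, identically distributed. Almost surely, they therefore do not tend to $0$. Thus $V\m$ is not of Dynkin class, and neither Theorem \ref{main} nor Theorem \ref{WLLN} holds under \eqref{int} alone.
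\end{exam}

\begin{exam}
Let $X$ be the symmetric $\alpha$-stable process with $0<\alpha<2$, so that $N(y,\d z)=c\,|y-z|^{-d-\alpha}\d z$ on $E$. Take $V=0$ and $G(y,z)=|z|^{-d/2}{\bf 1}_{\{|y-z|\ge1/2,\ z\ne0\}}$. Then $N[G]$ is bounded, so Corollary \ref{Dynkin} gives \eqref{L1}, and hence the weak law, for every $x\in E$. Here $N[G^2](y)=\infty$ whenever $|y|>1/2$, so this case lies outside the scope of the second moment method.
\end{exam}

\end{document}
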